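\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\title{Kostant--Weierstrass slices without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

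\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levy's theorem that a classical graded Lie algebra has a KW-section in zero or odd characteristic.
Over the complex numbers the section is found by lifting lines in the quotient to formal arcs; a comparison of Hilbert series then deals with all other fields.
The argument is independent of the root system.
It therefore proves Popov's conjecture, and the polynomiality of the ring of invariants, for every group satisfying the standard hypotheses.
\end{abstract}

\section{Introduction}

Kostant \cite{kostant} showed that a complex reductive Lie algebra contains an affine subspace which maps isomorphically onto the adjoint quotient.
This paper concerns the same phenomenon for periodic gradings.
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\geq 0$, and let $\theta$ be an automorphism of $G$ whose order $m$ is finite and invertible in $k$.
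A primitive $m$-th root of unity $\zeta\in k$ determines a grading of $\g=\Lie(G)$:
$$\g=\bigoplus_{j\in\ZZ/m\ZZ}\g(j),\qquad \g(j)=\ker(d\theta-\zeta^j).$$
The group $G(0)=(G^\theta)^\circ$ acts on $\g(1)$.
A {\it Kostant--Weierstrass slice}, or {\it KW-section}, is an affine subspace $\fv\subseteq\g(1)$ such that restriction $k[\g(1)]^{G(0)}\to k[\fv]$ is an isomorphism.

For $k=\CC$ we shall use the following results of Vinberg (\cite{vin} for the first three, \cite[Thm.~1]{vinnil} for the last).
\begin{itemize}
\item[(V1)] For a Cartan subspace $\fc\subseteq\g(1)$, the group $W_\fc=N_{G(0)}(\fc)/Z_{G(0)}(\fc)$ is finite, and restriction $\CC[\g(1)]^{G(0)}\to\CC[\fc]^{W_\fc}$ is an isomorphism.
\item[(V2)] The algebra $\CC[\g(1)]^{G(0)}$ is freely generated by homogeneous polynomials $F_1,\dots,F_r$, of positive degrees $d_1,\dots,d_r$.
\item[(V3)] The zero fibre of $\pi=(F_1,\dots,F_r):\g(1)\to\CC^r$ is the set of nilpotent elements of $\g(1)$, and is a finite union of $G(0)$-orbits.
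\item[(V4)] Each non-zero nilpotent $e\in\g(1)$ lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\g(0)$ and $f\in\g(-1)$.
\end{itemize}

Popov \cite{popov} conjectured that in characteristic zero a KW-section always exists.
For involutions this is due to Kostant and Rallis \cite{kostrall}.
Panyushev proved it when $\g(0)$ is semisimple \cite{pan85} and when $\g(1)$ contains a regular nilpotent element of $\g$ \cite{pan05}.
Levy \cite{levy} proved it for the classical groups, for all $p\neq 2$.
He first extends Vinberg's theory to positive characteristic, then computes $W_\fc$ for each family of automorphisms, and in each family finds a subgroup to which a modular version of \cite{pan05} applies.
His proof that the invariants form a polynomial ring also goes through the classification.
The exceptional types were treated by Levy \cite{levyexc} and by Reeder, Levy, Yu and Gross \cite{rlyg}, again by listing the gradings of positive rank.
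We know of no earlier proof, even for the classical groups, which avoids a case analysis of the gradings.

Our starting point is the following observation over $\CC$.

\begin{proposition}\label{arcs}
Let $k=\CC$. For each $a\in\CC^r$ there exists $z\in\g(1)\otimes\CC[[t]]$ such that $\pi(z)=ta$.
\end{proposition}

By (V1) the equation can be solved in Puiseux series, and we remove the fractional exponents by the action of a torus.
An elementary inequality for roots (Lemma \ref{round}) shows that this can be done without creating a pole.
Together with (V3), the proposition yields a nilpotent element at which $d\pi$ is surjective, and hence a KW-section.

To pass from $\CC$ to $k$ we need two properties of $G$:
\begin{itemize}
\item[(A)] $\g$ has a non-degenerate $G$-invariant bilinear form;
\item[(B)] $\Lie(Z_G(e))=\fz_\g(e)$ for every nilpotent $e\in\g$.
\end{itemize}
Both hold if $p=0$.
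They also hold under the {\it standard hypotheses}, namely that $p$ is good, the derived group is simply-connected and (A) holds \cite[2.9]{jantzen}.

\begin{theorem}\label{main}
If $G$ satisfies (A) and (B), then $\g(1)$ contains a KW-section.
In particular, $k[\g(1)]^{G(0)}$ is a polynomial ring.
\end{theorem}

From this we recover the main theorem of \cite{levy}, including the case of $\SL(n,k)$ with $p\mid n$.

\begin{theorem}\label{classical}
Let $p\neq 2$ and let $G$ be $\GL(n,k)$, $\SL(n,k)$, $\SO(n,k)$ or $\Sp(2n,k)$.
Then $\g(1)$ contains a KW-section.
\end{theorem}

The proofs use no previously known slice theorem and no part of Vinberg's theory in positive characteristic.
Several of the tools are borrowed, however.
The contracting action on a transversal slice (Lemma \ref{criterion}) is the usual one, as is the link between sections and nilpotent points where $d\pi$ is surjective; see \cite{kostant}, \cite[\S 8]{vinpopov} and \cite{pan05}.
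Twisting by fractional powers of $t$ is familiar from loop algebras \cite[Ch.~8]{kacbook}, and Puiseux series with monodromy in a Weyl group appear in \cite{kl}.
Proposition \ref{transfer} follows the method of Premet \cite{premet} and Clarke--Premet \cite{cp}, who reduce semi-invariants modulo $p$ and apply the Kirwan--Ness criterion for optimality.
Determinantal semi-invariants of the kind used there occur in \cite{kacnil}.
A related comparison of null cones across characteristics, covering inner gradings, is made by Premet and Thomas \cite{pt}.

{\it Notation.}
We write $G^{(1)}$ for the derived group of $G$ and $Y(T)$ for the cocharacter lattice of a torus $T$.
If $L\subseteq G$ is $\theta$-stable then $L(0)=(L^\theta)^\circ$.
When a cocharacter $\lambda$ of $G(0)$ has been fixed, $\g_i$ is the subspace on which $\Ad\lambda(s)$ acts as $s^i$, and $\g(j)_i=\g(j)\cap\g_i$.
The parabolic subgroup defined by $\lambda$ is $P(\lambda)$; its Lie algebra is $\g_{\geq 0}=\bigoplus_{i\geq 0}\g_i$.

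\section{Preliminaries}

Since $m$ is invertible in $k$, the automorphism $\theta$ is semisimple.
Hence $\Lie(G(0))=\g(0)$ \cite[9.1]{borel}, and every $\theta$-stable closed subgroup of $G$ has a $\theta$-stable maximal torus lying in a $\theta$-stable Borel subgroup \cite[7.5]{steinberg}.
Fix such a pair $T\subseteq B$ for $G$ itself.
Let $\Phi$ be the root system, $Y=Y(T)$ and $S=(T^\theta)^\circ$, so that $Y(S)=Y^\theta$.
The sum of the positive coroots lies in $Y^\theta$, and no root vanishes on it.
Thus $Z_G(S)=T$, and so $S$ is a maximal torus of $G(0)$.

Choose a $\theta$-invariant positive definite integral form $b$ on $Y(G/G^{(1)})$, and let $\bar\mu$ denote the image of $\mu\in Y$ in this lattice.
Then
\begin{equation}\label{form}
(\mu,\nu)=\sum_{\alpha\in\Phi}\langle\alpha,\mu\rangle\langle\alpha,\nu\rangle+b(\bar\mu,\bar\nu)
\end{equation}
is an inner product on $Y\otimes\QQ$, invariant under $\theta$ and the Weyl group.

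\begin{lemma}\label{round}
Every coset of $Y^\theta$ in $Y^\theta\otimes\QQ$ contains an element $y$ such that $\langle\alpha,y\rangle\leq 1$ for all $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Take $y$ of minimal length in its coset.
Let $\alpha_1,\dots,\alpha_l$ be the distinct roots in the $\theta$-orbit of $\alpha$, and put $\mu=\sum\alpha_i^\vee\in Y^\theta$.
The $\alpha_i$ all have the same height, so no difference of two of them is a root.
Hence $(\alpha_i^\vee,\alpha_j^\vee)\leq 0$ for $i\neq j$, and $\|\mu\|^2\leq l\|\alpha^\vee\|^2$.
As $y$ is $\theta$-fixed and $\|y-\mu\|\geq\|y\|$, we obtain
$$l\,\|\alpha^\vee\|^2\langle\alpha,y\rangle=2l\,(y,\alpha^\vee)=2(y,\mu)\leq\|\mu\|^2\leq l\,\|\alpha^\vee\|^2,$$
as required.
\end{proof}

In the next two lemmas $\lambda$ is a cocharacter of $G(0)$, $e\in\g(1)_2$, and $\fu$ is a $\lambda$-stable complement to $[\g(0),e]$ in $\g(1)$.
Inequalities between power series are meant coefficientwise.

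\begin{lemma}\label{criterion}
(a) The restriction map $k[\g(1)]^{G(0)}\to k[e+\fu]$ is injective.

(b) Suppose that the weights of $\lambda$ on $\fu$, with multiplicity, are $2-2d_1,\dots,2-2d_r$ for positive integers $d_i$.
If the Hilbert series of $k[\g(1)]^{G(0)}$ is at least $\prod_i(1-X^{d_i})^{-1}$, then $e+\fu$ is a KW-section.
\end{lemma}

\begin{proof}
The differential at $(1,e)$ of the action map $G(0)\times(e+\fu)\to\g(1)$ has image $[\g(0),e]+\fu=\g(1)$.
The map is therefore dominant, which gives (a).

The operators $\rho(s)=s^2\Ad\lambda(s)^{-1}$ fix $e$ and act on $\fu$ with weights $2d_1,\dots,2d_r$.
Grade $k[e+\fu]$ by giving the corresponding coordinates the degrees $d_1,\dots,d_r$; its Hilbert series is then $\prod_i(1-X^{d_i})^{-1}$.
A homogeneous invariant $F$ of degree $d$ satisfies $F\circ\rho(s)=s^{2d}F$, so the injection in (a) preserves degrees.
By the hypothesis in (b) it is surjective in each degree.
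\end{proof}

\begin{lemma}\label{weights}
Assume (A), and suppose that $\fz_\g(e)\subseteq\g_{\geq 0}$.
Then the multiplicity of the weight $i$ in $\fu$ is $\dim\g(1)_i-\dim\g(0)_{i-2}$ if $i\leq 0$, and is zero if $i>0$.
\end{lemma}

\begin{proof}
By hypothesis $\ad e:\g_{i-2}\to\g_i$ is injective for $i\leq 1$.
Its transpose with respect to the invariant form is $-\ad e:\g_{-i}\to\g_{2-i}$, so it is surjective for $i\geq 1$.
Both statements pass to the direct summand $\ad e:\g(0)_{i-2}\to\g(1)_i$.
\end{proof}

\section{Lifting arcs}

In this section $k=\CC$, and we put $\epsilon(q)=\exp(2\pi\sqrt{-1}\,q)$ for $q\in\QQ$.

\begin{proof}[Proof of Proposition \ref{arcs}]
Let $K=\bigcup_N\CC((t^{1/N}))$, an algebraically closed field.
By (V1) and (V2), $\pi|_\fc:\fc\to\CC^r$ is the quotient by the finite group $W_\fc$.
It is therefore finite and surjective, and its fibres are $W_\fc$-orbits, over $K$ as well as over $\CC$.
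Choose
$$x=\sum_{q\in\QQ}x_qt^q\in\fc\otimes K\quad\mbox{with}\quad\pi(x)=ta.$$
The coordinates of $x$ are integral over $\CC[t]$, so $x_q=0$ for $q<0$.
Then $\pi(x_0)=0$, whence $x_0=0$.
Thus only exponents $q>0$ occur.

The automorphism $t^q\mapsto\epsilon(q)t^q$ of $K$ fixes $ta$, so it carries $x$ to $wx$ for some $w\in W_\fc$.
In other words, $wx_q=\epsilon(q)x_q$ for all $q$.

We can represent $w$ by an element $g\in N_{G(0)}(\fc)$ of finite order.
Indeed, the semisimple part $g_1$ of any representative is again a representative.
The identity component $D$ of $\overline{\langle g_1\rangle}$ is a torus which acts trivially on $\fc$ and contains a power $g_1^l$ with $l>0$.
Choose $g_2\in D$ with $g_2^l=g_1^l$, and take $g=g_1g_2^{-1}$.

Since $G(0)$ is connected, $g$ lies in one of its maximal tori.
Conjugating $\fc$, $x$ and $g$ simultaneously, we may assume that $g\in S$.
As $g$ has finite order, there is $y\in Y^\theta\otimes\QQ$ such that $\beta(g)=\epsilon(\langle\beta,y\rangle)$ for every character $\beta$ of $S$.
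We are free to change $y$ by an element of $Y^\theta$.
The non-zero weights of $S$ on $\g(1)$ are restrictions of roots, so by Lemma \ref{round} we may assume that $\langle\beta,y\rangle\leq 1$ for every weight $\beta$ of $\g(1)$.

Decompose $x_q=\sum_\beta x_{q,\beta}$ into weight vectors for $S$.
If $x_{q,\beta}\neq 0$, then $\Ad g(x_q)=\epsilon(q)x_q$ shows that $q-\langle\beta,y\rangle$ is an integer.
This integer exceeds $-1$, because $q>0$ and $\langle\beta,y\rangle\leq 1$.
Hence it is non-negative.
Let $t^{-y}\in S(K)$ be the element on which each $\beta$ takes the value $t^{-\langle\beta,y\rangle}$.
Then
$$z=\Ad(t^{-y})(x)=\sum_{q,\beta}x_{q,\beta}\,t^{\,q-\langle\beta,y\rangle}$$
lies in $\g(1)\otimes\CC[[t]]$, and $\pi(z)=\pi(x)=ta$.
\end{proof}

\begin{corollary}\label{complex}
There exist $\lambda\in Y^\theta$ with $\bar\lambda=0$, and $e\in\g(1)_2$, such that:

(i) $(\ad e)^i:\g_{-i}\to\g_i$ is bijective for all $i>0$;

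(ii) the weights of $\lambda$ on $\g(1)/[\g(0),e]$ are $2-2d_1,\dots,2-2d_r$.
\end{corollary}

\begin{proof}
If $z=z_0+z_1t+\cdots$ satisfies $\pi(z)=ta$, then $\pi(z_0)=0$ and $d\pi_{z_0}(z_1)=a$.
By Proposition \ref{arcs}, $\CC^r$ is therefore the union of the images of the maps $d\pi_e$, $e\in\pi^{-1}(0)$.
The image of $d\pi_e$ depends only on the orbit of $e$.
By (V3) we have a finite union of subspaces, and one of them must be all of $\CC^r$.

The points of $\pi^{-1}(0)$ at which $d\pi$ is surjective thus form a non-empty smooth variety of dimension $\dim\g(1)-r$.
It is a finite union of orbits, so it contains an orbit of that dimension.
For $e$ in this orbit we have $\ker d\pi_e=[\g(0),e]$.

If $e=0$ put $\lambda=0$.
Otherwise let $\lambda$ be the cocharacter of $G^{(1)}$ with $d\lambda(1)=h$, where $(e,h,f)$ is as in (V4).
It is fixed by $\theta$, so after conjugation by $G(0)$ it lies in $Y^\theta$.
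Now (i) follows from the representation theory of $\mathfrak{sl}_2$.
Finally, $\rho(s)=s^2\Ad\lambda(s)^{-1}$ fixes $e$ and satisfies $F_i\circ\rho(s)=s^{2d_i}F_i$.
The isomorphism $d\pi_e:\g(1)/[\g(0),e]\to\CC^r$ therefore carries $\rho(s)$ to the diagonal matrix with entries $s^{2d_i}$, which proves (ii).
\end{proof}

With Lemma \ref{criterion} and (V2), this already proves Popov's conjecture over $\CC$.

\section{Change of ground field}

We return to arbitrary $k$, and begin by lifting $(G,\theta)$ to a subring of $\CC$.
Let $\zeta_\CC=\epsilon(1/m)$, and let $R$ be the localization of $\ZZ[\zeta_\CC]$ at the kernel of the homomorphism $\ZZ[\zeta_\CC]\to k$, $\zeta_\CC\mapsto\zeta$.
Then $R$ is a field or a discrete valuation ring, it maps to both $\CC$ and $k$, and $m\in R^\times$.

Extend $(B,T)$ to a pinning.
Then $G$ comes from a pinned split reductive group scheme $G_R$, and every automorphism of the based root datum comes from a unique pinned automorphism of $G_R$ \cite[\S\S 6.1, 7.1]{conrad}.
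We have $\theta=\Int u\circ\sigma$, where $\sigma$ is pinned, $\sigma^m=1$, and $u$ lies in the maximal torus $T_{\rm ad}$ of the adjoint group.
Conjugating $\theta$ by $v\in T_{\rm ad}$ multiplies $u$ by $v\sigma(v)^{-1}$.
These elements together with $(T_{\rm ad}^\sigma)^\circ$ generate $T_{\rm ad}$, because $Y(T_{\rm ad})\otimes\QQ$ is the sum of the image and the kernel of $1-\sigma$.
So we may assume that $u\in(T_{\rm ad}^\sigma)^\circ$.
Then $\theta^m=1$ gives $u^m=1$, so $u=\eta(\zeta)$ for some $\eta\in Y(T_{\rm ad})^\sigma$.
Thus $\Int\eta(\zeta_\CC)\circ\sigma$ is an automorphism of $G_R$ of order $m$ which lifts $\theta$.
We denote it again by $\theta$.

Subscripts $R$ and $\CC$ will indicate the base ring; objects without a subscript are over $k$.
The lattice $Y^\theta$ is the same over $\CC$ and over $k$.
From now on $d_1,\dots,d_r$, $\lambda$ and $e_\CC$ are the data given by Corollary \ref{complex} for $(G_\CC,\theta)$.
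Each $\g_R(j)_i$ is a direct summand of $\g_R$, hence is free, and so
\begin{equation}\label{dims}
\dim_k\g(j)_i=\dim_\CC\g_\CC(j)_i\quad\mbox{for all }i,j.
\end{equation}

\begin{lemma}\label{special}
Let $L_R$ be either $G_R$ or the centralizer of $\lambda$ in $G_R$.
Let $\chi$ be a character of $L_R$, and let $F$ be a polynomial over $R$ on a free summand $M$ of $\g_R$ which is stable under $L_R^\theta$.
If the identity $F(\Ad g(x))=\chi(g)F(x)$ holds over $\CC$ for $g\in L_\CC(0)$, then it holds over $k$ for $g\in L(0)$.
\end{lemma}

\begin{proof}
Since $L_R$ is smooth and $m\in R^\times$, the fixed point scheme $L_R^\theta$ is smooth over $R$ \cite[Prop.~3.4]{edixhoven}.
Its connected component $C$ containing the identity section is therefore flat and irreducible.
The generic fibre of $C$ is then the identity component of the generic fibre of $L_R^\theta$, so $C_\CC=L_\CC(0)$.
The function $F(\Ad g(x))-\chi(g)F(x)$ on $C\times M$ vanishes over $\CC$, hence vanishes by flatness.
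It remains to note that $C_k$ is open and closed in $L^\theta$ and contains the identity, so it contains $L(0)$.
\end{proof}

\begin{corollary}\label{hilbert}
The Hilbert series of $k[\g(1)]^{G(0)}$ is at least $\prod_i(1-X^{d_i})^{-1}$.
\end{corollary}

\begin{proof}
The group $G_\CC(0)$ is defined over the fraction field of $R$.
Hence the complex invariants of degree $d$ are spanned by those with coefficients in $R$.
The latter form a saturated submodule, and so a direct summand, of the module of forms of degree $d$ on $\g_R(1)$.
A basis of this summand stays linearly independent over $k$, where it consists of invariants by Lemma \ref{special}.
Now apply (V2).
\end{proof}

It remains to find a substitute for $e_\CC$ over $k$.
For this we recall Kempf's theorem \cite[Thm.~3.4]{kempf}.
The norm given by (\ref{form}) extends by conjugation to all cocharacters of $G$, and the extension is $\theta$-invariant.
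Fix $0\neq e\in\g$.
For a non-trivial cocharacter $\nu$, let $\omega(\nu)$ be the least weight of $\nu$ occurring in $e$, and suppose that $\omega(\nu)>0$ for some $\nu$.

{\it The function $\omega(\nu)/\|\nu\|$ attains a maximum.
The indivisible cocharacters which attain it, called optimal, all define the same parabolic subgroup $P$.
Each maximal torus of $P$ contains exactly one optimal cocharacter.}

\begin{proposition}\label{transfer}
There exists $e\in\g(1)_2$ such that $Z_G(e)\subseteq P(\lambda)$.
\end{proposition}

\begin{proof}
If $\lambda=0$ take $e=0$.
Otherwise let $L_R$ be the centralizer of $\lambda$, choose bases of the modules $\g_{R,i}$, and define, for $x\in\g_R(1)_2$ and $g\in L_R$,
$$F(x)=\prod_{i>0}\det\big((\ad x)^i:\g_{R,-i}\to\g_{R,i}\big)^i,\qquad\chi(g)=\prod_{i\in\ZZ}\det\big(\Ad g|_{\g_{R,i}}\big)^i.$$
Then $F(\Ad g(x))=\chi(g)F(x)$ for $g\in L_\CC(0)$.
As $\bar\lambda=0$, the polynomial $F$ is homogeneous of degree $\sum_{i>0}i^2\dim\g_i=\frac12\|\lambda\|^2$.
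It is non-zero, since $F(e_\CC)\neq 0$ by Corollary \ref{complex}(i).
After dividing $F$ by the greatest common divisor of its coefficients, we may assume that it is also non-zero over $k$.
By Lemma \ref{special} it still transforms by $\chi$ under $L(0)$.
Choose $e\in\g(1)_2$ with $F(e)\neq 0$.

We have $e\neq 0$ and $\omega(\lambda)=2$, so Kempf's theorem provides a parabolic subgroup $P$.
An element of $G$ which stabilizes the line $ke$ permutes the optimal cocharacters, so it normalizes $P$ and hence lies in $P$.
Thus $P$ contains $Z_G(e)$ and $\lambda(k^\times)$.
Likewise $\theta$ permutes the optimal cocharacters, and $\theta(P)=P$.
Let $T'$ be a $\theta$-stable maximal torus of the centralizer of $\lambda$ in $P$.
It is a maximal torus of $P$ containing $\lambda(k^\times)$.
Its unique optimal cocharacter $\nu$ is fixed by $\theta$, and so takes values in $L(0)$.

Formula (\ref{form}), applied to $T'$, gives $\langle\chi,\nu\rangle=\sum_\alpha\langle\alpha,\lambda\rangle\langle\alpha,\nu\rangle=(\lambda,\nu)$.
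Therefore
$$F(\Ad\nu(s)(e))=s^{(\lambda,\nu)}F(e).$$
The left side vanishes at $s=0$ to order at least $\omega(\nu)\deg F$.
Hence $\frac12\|\lambda\|^2\omega(\nu)\leq(\lambda,\nu)\leq\|\lambda\|\,\|\nu\|$, that is,
$$\frac{\omega(\nu)}{\|\nu\|}\leq\frac{2}{\|\lambda\|}=\frac{\omega(\lambda)}{\|\lambda\|}.$$
So $\lambda$ is a positive multiple of an optimal cocharacter, and $P(\lambda)=P\supseteq Z_G(e)$.
\end{proof}

\section{Kostant--Weierstrass slices}

\begin{proof}[Proof of Theorem \ref{main}]
Take $e$ as in Proposition \ref{transfer}, and let $\fu$ be a $\lambda$-stable complement to $[\g(0),e]$ in $\g(1)$.
By (B) we have $\fz_\g(e)\subseteq\g_{\geq 0}$, so Lemma \ref{weights} applies to $e$.
It also applies to $e_\CC$, by Corollary \ref{complex}(i).
In view of (\ref{dims}), $\lambda$ has the same weights on $\fu$ as on $\g_\CC(1)/[\g_\CC(0),e_\CC]$, namely $2-2d_1,\dots,2-2d_r$.
By Corollary \ref{hilbert} and Lemma \ref{criterion}, $e+\fu$ is a KW-section.
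\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
For $\GL(n,k)$ the trace form gives (A), and (B) holds because $Z_G(e)$ is open in $\fz_\g(e)$.
Suppose that $G$ is orthogonal or symplectic.
Then $\g$ is the $(-1)$-eigenspace of the involution sending a matrix to its adjoint.
This involution preserves the trace form, and $p\neq 2$, so (A) holds.
The Cayley transform $x\mapsto(1+x)(1-x)^{-1}$ maps a dense open subset of $\fz_\g(e)$ injectively into $Z_G(e)$.
Hence $\dim Z_G(e)\geq\dim\fz_\g(e)$, which gives (B).
Theorem \ref{main} therefore covers these three families.

Let $G=\SL(n,k)$ and $\tilde G=\GL(n,k)$.
Then $\theta$ is inner or, for $n\geq 3$, possibly the composite of an inner automorphism with the inverse transpose.
The same formula defines an automorphism of $\tilde G$ of order $m$.
Multiplication $G\times Z(\tilde G)\to\tilde G$ is $\theta$-equivariant and surjective, with finite kernel.
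On the identity component of the preimage of $\tilde G(0)$, the map $g\mapsto g^{-1}\theta(g)$ has values in this kernel, so it is trivial.
Thus $G(0)\subseteq\tilde G(0)\subseteq G(0)Z(\tilde G)$, and the two groups have the same orbits on $\g(1)$.

Let $e+\tilde\fu$ be the KW-section constructed above for $\tilde G$, and put $\fu=\tilde\fu\cap\g$.
The nilpotent element $e$ and the space $[\tilde\g(0),e]$ lie in $\g$, so $\g(1)=[\tilde\g(0),e]\oplus\fu$.
As in Lemma \ref{criterion}(a), $\tilde G(0)\cdot(e+\fu)$ is dense in $\g(1)$, and so $k[\g(1)]^{G(0)}\to k[e+\fu]$ is injective.
It is also surjective, since the surjection $k[\tilde\g(1)]^{\tilde G(0)}\cong k[e+\tilde\fu]\to k[e+\fu]$ factors through it.
\end{proof}

\begin{rk}
(a) Vinberg's results alone do not force a section to exist.
Let $\CC^\times$ act on $\CC^2$ with weights $2$ and $-3$.
The invariants are generated by $x_1^3x_2^2$, they restrict isomorphically onto the invariants of a group of order $5$ on the diagonal, and the zero fibre consists of three orbits.
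Yet the differential of $x_1^3x_2^2$ vanishes on the whole zero fibre.
What fails here is the bound on weights supplied by Lemma \ref{round}.

(b) The proof of Theorem \ref{main} shows that the basic invariants have the same degrees over $k$ as over $\CC$.
It does not compute these degrees, the orbit of $e$ or the little Weyl group; for explicit information one still needs \cite{levy,levyexc,rlyg}.

(c) Levy \cite{levy} also proves the analogue of (V1) in good odd characteristic, which we have neither used nor reproved.
Under the standard hypotheses, that result and Theorem \ref{main} show that $k[\fc]^{W_\fc}$ is a polynomial ring.
A finite linear group with polynomial invariants is generated by pseudoreflections \cite{serre}, so this property of $W_\fc$ also follows without a case analysis of the gradings.
\end{rk}

\end{document}
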